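\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf An exact three flavor solution for solar neutrino level
crossing with $R$-parity violating and other non-standard interactions}
\vskip 20pt
{\bf Abstract}
\end{center}

{\small
We obtain all nine level crossing probabilities for three neutrino
flavors in an exponentially falling density, with arbitrary vacuum
mixing and arbitrary flavor changing and flavor diagonal neutral
currents. The known exact solutions require either two flavors or a
matter potential with two equal eigenvalues. The probabilities are
elementary functions of two real numbers, each fixed by a monotonically
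convergent product. We prove that they factorize into two successive two
flavor crossings, with an explicit exponential error bound which does not
assume separated resonances. For the solar jump probability we give a
convergent iteration and the leading corrections to the two flavor
formula. The corrections displace the non-adiabatic region and include a
term which is odd in the $CP$ phases.}

\vskip 20pt
\begin{center}
PACS NO. 14.60.Pq, 26.65.+t, 12.60.Jv, 13.15.+g
\end{center}
\vskip 20pt

The passage of a neutrino through matter of varying density is
summarized by its level crossing, or jump, probabilities
\cite{wolf,parke}. They decide which mass eigenstates leave the sun, and
they respond to any new interaction which contributes to forward
scattering.

Supersymmetry without $R$-parity supplies such interactions as flavor
changing and flavor diagonal neutral currents (FCNC and FDNC)
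\cite{masi}. Adhikari, Sil and Raychaudhuri (ASR) \cite{asr} showed that
these can convert solar neutrinos resonantly even if the $\nu_e$ is
massless and unmixed in vacuum. They treated one real texture of small
couplings, by decoupling one state and using the Landau-Zener
approximation. SNO and KamLAND \cite{data} have since established large
vacuum mixing, so that mechanism is not the cause of the solar deficit.
What is now required is the crossing probabilities when vacuum mixing
and new interactions act together. In this work we find them exactly for
the exponential density profile, for mixings, couplings and $CP$ phases
of any size.

For two flavors the exponential profile was solved in \cite{petcov}, and
Friedland, Lunardini and Pe\~na-Garay \cite{flp} extended the result to
general FCNC and FDNC. Torrente-Lujan and Osland and Wu \cite{osland}
solved the three flavor problem with the Standard Model (SM) potential.
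Their method needs two eigenvalues of the potential to coincide, as does
the treatment of new interactions in \cite{yasuda}. This fails
generically, and it fails in the ASR model. Analytic work on the general
case has assumed two independent crossings \cite{kuo,fogli}, which is
usually justified by the separation of the resonances. A numerical study
\cite{yama} found that the assumption can survive when they overlap.
Otherwise one integrates numerically \cite{magnus} or, as in the global
fit \cite{coloma}, discards the non-adiabatic points. Our solution, in
contrast, covers three distinct eigenvalues. It yields a proof of the
independent crossing picture and the three flavor corrections to the
formula of \cite{flp}. To our knowledge these results are new.

The tools come from the theory of Stokes matrices. The Laplace transform
to a system with regular singularities, and the extraction of connection
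coefficients from the late terms of a series, are classical \cite{bjl}.
The relation between three and two component systems is familiar from
the sixth Painlev\'e equation \cite{boalch}, and closed forms for widely
separated eigenvalues are given in \cite{xu}. For the same equation in
Landau-Zener theory, exact constraints \cite{sin} and solutions of
special integrable cases \cite{barik} are known.

The lepton number violating superpotential
\be
W=\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k
\ee
leads, through slepton and squark exchange, to a Hamiltonian of the form
\be
H=\frac{1}{2E}\,U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger
+\sqrt2\,G_Fn_e\,V,\qquad V={\rm diag}(1,0,0)+\epsilon .
\ee
We let $U$ be any unitary matrix and $\epsilon$ any constant Hermitian
matrix\footnote{For the $\lambda$ couplings $\epsilon$ is constant. For
interactions with quarks this assumes a fixed chemical composition.
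Anti-neutrinos are covered by $U\to U^*$, $V\to-V^*$.}, and take
$n_e\propto e^{-r/r_0}$. The masses are distinct, with $m_1<m_2$. The
eigenstates $|\beta\rangle$ of $V$, $\beta=\ell,m,h$, have eigenvalues
$v_\ell<v_m<v_h$. With $z=\sqrt2G_Fn_er_0(v_h-v_\ell)$, and after an
overall phase is removed, the evolution equation is
\be
z\,\frac{d\psi}{dz}=i\,(A+zB)\,\psi,\qquad
B=\frac{V-v_\ell}{v_h-v_\ell}.
\label{eq:ev}
\ee
The eigenvalues of $B$ are $(b_\ell,b_m,b_h)=(0,t,1)$ with $0<t<1$. The
SM corresponds to $t=0$. The matrix $A$ is diagonal in the vacuum mass
basis $|j\rangle$, with eigenvalues
\be
a_j=\frac{r_0(m_j^2-m_2^2)}{2E},\qquad
(a_1,a_2,a_3)\equiv(-\delta,0,\Delta).
\ee
We write $\alpha=\delta/\Delta$, $x_j=e^{2\pi a_j}$ and
$A_{\beta\beta}=\langle\beta|A|\beta\rangle$.

The scalar product $\langle\varphi,\psi\rangle=\varphi(z^*)^\dagger\psi(z)$
of two solutions is constant for $z>0$, and so by analyticity for all
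$z$. There are two natural orthonormal bases of solutions. The first
describes the mass eigenstates which emerge into vacuum. Substitution in
eq.~(\ref{eq:ev}) gives
\be
\psi_j=z^{ia_j}\sum_{n\ge0}u_n\frac{(iz)^n}{n!},\qquad u_0=|j\rangle,\qquad
u_n=\Big[1+\frac{i(a_j-A)}{n}\Big]^{-1}B\,u_{n-1}.
\label{eq:ser}
\ee
The second is defined at high density by
\be
\varphi_\beta=e^{ib_\beta z}z^{iA_{\beta\beta}}
\big[\,|\beta\rangle+O(1/z)\big],\qquad z\to+\infty .
\label{eq:as}
\ee
The crossing probabilities are $P_{\beta j}=|C_{\beta j}|^2$, where
$C_{\beta j}=\langle\varphi_\beta,\psi_j\rangle$ is unitary. For
production at $z_0$ and incoherent arrival, the day-time survival
probability is $\sum_j|U_{ej}|^2|\langle\nu_e|\psi_j(z_0)\rangle|^2$. If
the evolution at $z>z_0$ is adiabatic, averaging over phases brings this
to the usual form \cite{parke,kuo}
\be
P_{\nu_e\to\nu_e}=\sum_{\beta,j}|\tilde U_{e\beta}|^2\,P_{\beta j}\,|U_{ej}|^2,
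\label{eq:surv}
\ee
where $\tilde U$ is the mixing matrix in matter at $z_0$.

To find $P_{\beta j}$ we continue the solutions to $|\arg z|\le\pi$. We
use one standard theorem \cite{wasow}: since the $b_\beta$ are distinct,
every sector with opening angle less than $\pi$ has a basis of solutions
with the asymptotic form (\ref{eq:as}). Covering each closed quadrant by
such a sector, we obtain three facts.
\begin{enumerate}
\item[(i)] Every solution is bounded in the upper half plane.
\item[(ii)] $\varphi_h$ has the form (\ref{eq:as}) in the whole upper
half plane. The reason is that it is the unique solution of fastest
decay on the positive imaginary axis, which the two quadrants share.
\item[(iii)] A solution $\psi$ orthogonal to $\varphi_h$ is
$O(|e^{itz}|)$ in the lower half plane. Indeed, when evaluated far down
the negative imaginary axis, $\langle\varphi_h,\psi\rangle$ is the
coefficient of the $e^{iz}$ solution in either lower quadrant.
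\end{enumerate}

For $\im\xi<0$ let $\Phi[\psi](\xi)=\int_0^\infty e^{-i\xi z}\psi(z)\,dz$.
An integration by parts in eq.~(\ref{eq:ev}) shows that
$\chi=(\xi-B)\Phi$ obeys
\be
\chi'=-iA\,g\,\chi,\qquad g(\xi)=(\xi-B)^{-1},
\label{eq:dual3}
\ee
where the prime denotes $d/d\xi$. The transform is injective, so it
produces all solutions of eq.~(\ref{eq:dual3}). In the mass basis
$\chi_2$ is constant, because $a_2=0$. The solutions with $\chi_2=0$
satisfy
\be
\chi_1'=i\delta\,(g_{11}\chi_1+g_{13}\chi_3),\qquad
\chi_3'=-i\Delta\,(g_{31}\chi_1+g_{33}\chi_3).
\label{eq:dual2}
\ee
This reduction to two components involves no approximation.

Let us carry $\Phi[\psi]$ anticlockwise around a loop $\Gamma$ which
encloses $\xi=0$ and $\xi=t$ but not $\xi=1$. If $\psi=O(|e^{ibz}|)$ in
the upper (lower) half plane, the ray of integration can be turned to
$\arg z=\pi$ ($-\pi$). This continues $\Phi$ to $\im\xi>0$ across the
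real axis at $\xi<b$ ($\xi>b$). Call the resulting integral $\Phi^+$
($\Phi^-$). By eq.~(\ref{eq:ser}), $\Phi^-[\psi]=\Phi^+[X\psi]$, where
$X\psi_j=x_j\psi_j$. Let $Q$ project on the solutions orthogonal to
$\varphi_h$. By (ii) and (iii), going up through $t<\xi<1$ gives
$\Phi^-[Q\psi]+\Phi^+[(1-Q)\psi]$. By (i), returning through $\xi<0$
turns this into $\Phi[T\psi]$, with
\be
T=XQ+1-Q .
\ee

Since $T\varphi_h=\varphi_h$, the eigenvalues of $T$ are 1 and the two
eigenvalues $y_L,y_H$ of the Hermitian operator $QXQ$ on the range of
$Q$. The constant $\chi_2$ accounts for the eigenvalue 1. Hence
$y_{L,H}\equiv e^{2\pi\sigma_{L,H}}$ are the eigenvalues of transport
around $\Gamma$ by eq.~(\ref{eq:dual2}). They interlace the $x_j$, and we
label them so that $a_1\le\sigma_L\le a_2$ and $\sigma_H$ lies on the
side of $a_3$. Cramer's rule for
$\langle\varphi_h,(y-X)^{-1}\varphi_h\rangle$ reads
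\be
\sum_j\frac{P_{hj}}{y-x_j}=\frac{(y-y_L)(y-y_H)}{(y-x_1)(y-x_2)(y-x_3)},
\label{eq:cramer}
\ee
and its residues give the row $h$.

For the row $\ell$ we use the reflection $\psi\to e^{iz}\psi^*$. It
preserves probabilities, replaces $(A,B)$ by $(-A^*,1-B^*)$, and
exchanges $\ell$ with $h$. Denoting the exponents of the reflected
problem by $-\tilde\sigma_{L,H}$, we arrive at
\be
\begin{aligned}
P_{hj}&=e^{\pi(a_j-A_{hh})}\,
\frac{\sinh\pi(a_j-\sigma_L)\,\sinh\pi(a_j-\sigma_H)}
{\prod_{k\ne j}\sinh\pi(a_j-a_k)},\\
P_{\ell j}&=e^{\pi(A_{\ell\ell}-a_j)}\,
\frac{\sinh\pi(a_j-\tilde\sigma_L)\,\sinh\pi(a_j-\tilde\sigma_H)}
{\prod_{k\ne j}\sinh\pi(a_j-a_k)},\\
P_{mj}&=1-P_{hj}-P_{\ell j}.
\end{aligned}
\label{eq:main}
\ee
The determinant of $T$ is $\exp[-i\oint{\rm tr}(Ag)\,d\xi]$, so
\be
\sigma_L+\sigma_H=A_{\ell\ell}+A_{mm},\qquad
\tilde\sigma_L+\tilde\sigma_H=A_{mm}+A_{hh}.
\label{eq:trace}
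\ee
Putting $y=0$ in eq.~(\ref{eq:cramer}) and in its reflection now gives
two sum rules\footnote{These also follow from the constraints of
Sinitsyn \cite{sin}. For three flavors they supply two of the four
independent probabilities.},
\be
\sum_jP_{hj}/x_j=e^{-2\pi A_{hh}},\qquad
\sum_jP_{\ell j}\,x_j=e^{2\pi A_{\ell\ell}}.
\label{eq:sum}
\ee

Two numbers, $\sigma_H-\sigma_L$ and $\tilde\sigma_H-\tilde\sigma_L$,
remain to be found. They can be read from eq.~(\ref{eq:ser}). Both
matrices in the recursion have norm at most one, so $\|u_n\|$ never
increases. The part of $u_n$ orthogonal to $|h\rangle$ obeys
$\|u_n^\perp\|\le t\|u_{n-1}^\perp\|+O(1/n)$ and is therefore $O(1/n)$.
It follows that
\[
\langle h|u_n\rangle=\Big[1+\frac{i(A_{hh}-a_j)}{n}\Big]
\langle h|u_{n-1}\rangle+O(1/n^2),
\]
and so $u_n=n^{i(A_{hh}-a_j)}[\,d_j|h\rangle+o(1)]$ for some constant
$d_j$. At $z=-i\omega$ the series in eq.~(\ref{eq:ser}) is $e^\omega$
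times a Poisson average of the $u_n$, which concentrates at $n/\omega=1$
as $\omega\to\infty$. Thus
\[
\begin{aligned}
\psi_j(-i\omega)&=e^{\omega+\pi a_j/2}\,\omega^{iA_{hh}}
[\,d_j|h\rangle+o(1)],\\
\varphi_h(i\omega)&=e^{-\omega-\pi A_{hh}/2}\,\omega^{iA_{hh}}
[\,|h\rangle+o(1)].
\end{aligned}
\]
Their scalar product is $C_{hj}$, whence
\be
P_{hj}=e^{\pi(a_j-A_{hh})}N_j,\qquad
N_j=\lim_{n\to\infty}\|u_n\|^2 .
\label{eq:prod}
\ee
Every truncation of this matrix product is an upper bound on $P_{hj}$,
and $\sum_jP_{hj}=1$ turns the upper bounds into lower bounds. Comparing
with eq.~(\ref{eq:main}) at $j=2$, we get
\be
\cosh\pi(\sigma_H-\sigma_L)=\cosh\pi(A_{\ell\ell}+A_{mm})
+2N_2\sinh\pi\delta\,\sinh\pi\Delta .
\label{eq:cosh}
\ee
The reflected problem gives $\tilde\sigma_H-\tilde\sigma_L$ in the same
way. This completes the solution.

The two derivations can be checked against each other at $t=0$. There
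$\Gamma$ encloses one simple pole, so $\sigma_{L,H}$ are the eigenvalues
of the $\ell m$ block of $A$. Also $B=|h\rangle\langle h|$, and Cramer's
rule makes the product a scalar one:
\[
N_j=\frac{\prod_{I=L,H}(a_j-\sigma_I)}{\prod_{k\ne j}(a_j-a_k)}\;
\prod_{n\ge1}\frac{\prod_{I=L,H}[1+(a_j-\sigma_I)^2/n^2]}
{\prod_{k\ne j}[1+(a_j-a_k)^2/n^2]} .
\]
By Euler's product for $\sinh$, eqs.~(\ref{eq:prod}) and (\ref{eq:main})
agree. This is the hypergeometric case of \cite{osland}.

We next examine the assumption of independent crossings. Take the normal
ordering, $a_1<a_2<a_3$, and suppose that $D\equiv A_{mm}-a_2>0$. Define
$P_H=1-P_{h3}$ and $P_L=P_{h1}/P_H$. Then, with rows $\ell,m,h$,
\be
P=\begin{pmatrix}1&0&0\\0&1-P_H&P_H\\0&P_H&1-P_H\end{pmatrix}
\begin{pmatrix}1-P_L&P_L&0\\P_L&1-P_L&0\\0&0&1\end{pmatrix}
+{\cal E},\quad |{\cal E}_{\beta j}|\le e^{-\pi D}.
\label{eq:fact}
\ee

To prove this, note that the trace of $A$ gives
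$x_1x_3e^{-2\pi A_{hh}}=e^{2\pi(A_{\ell\ell}+D)}$. Since $x_2>x_1$, the
sum rules (\ref{eq:sum}) imply
\[
(x_3-x_1)P_{\ell3}\le e^{2\pi A_{\ell\ell}}-x_1,\qquad
(x_3-x_1)P_H\ge e^{2\pi(A_{\ell\ell}+D)}-x_1 .
\]
Hence $P_H>0$ and $P_{\ell3}\le e^{-2\pi D}P_H$. The rows $C_\ell$ and
$C_m$ are an orthonormal basis of the plane orthogonal to $C_h$. Choose
another orthonormal basis $n^{(1)},n^{(2)}$ of this plane, with
$n^{(1)}_3=0$. By orthogonality and completeness, $|n^{(1)}_j|^2$ and
$|n^{(2)}_j|^2$ are exactly the first two rows of the product in
eq.~(\ref{eq:fact}). The third row is exact by definition. Let $\phi$ be
the angle between $C_\ell$ and $n^{(1)}$, which is also the angle between
$C_m$ and $n^{(2)}$. Then $P_{\ell3}=P_H\sin^2\phi$, so
$\sin\phi\le e^{-\pi D}$. Projectors on two unit vectors at an angle
$\phi$ differ in norm by $\sin\phi$, and eq.~(\ref{eq:fact}) follows.

If $D<0$, reflection gives the same result with the two crossings in the
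opposite order and error $e^{-\pi|D|}$. For the inverted ordering one
lists the levels in increasing order, so that $D=A_{mm}-a_1$. The widths
and positions of the resonances play no part in the bound.

The dependence on $D$ cannot be dropped. Take $B=(1+J_z)/2$ and
$A=\delta\,\hat n\cdot\vec J$, with spin one matrices $\vec J$, for which
$D=0$. Here $C$ is the spin one representation of a two level evolution,
whose jump probability $P_0$ ranges over $(0,1)$ as $\hat n$ varies. So
$P_{\ell3}=P_{h1}=P_0^2$, whereas a product of two crossings makes one of
these vanish. The unit prefactor in the bound is therefore the best
possible.

In the sun $r_0\approx6.6\times10^4$ km. With
$\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$,
$|\Delta m^2_{32}|=2.5\times10^{-3}$ eV$^2$ and $E=10$ MeV, one has
$\delta\approx1.25\times10^3$, $|\Delta|\approx4.2\times10^4$ and
$|\alpha|=0.03$. Let $q_\beta=|\langle\beta|3\rangle|^2$ and
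$D_0=q_m|\Delta|-2\delta$. If $D_0>0$, then $D$ has the sign of $\Delta$
and $|D|\ge D_0$. For $q_m=1/2$, $D_0$ exceeds $10^4$. The jump between
the two solar levels is then given by
\be
P_{jump}=\frac{y_L-x_1}{x_2-x_1}
=\frac{e^{-2\pi\delta S}-e^{-2\pi\delta}}{1-e^{-2\pi\delta}},\qquad
S\equiv-\frac{\sigma_L}{\delta}\in[0,1].
\label{eq:jump}
\ee
More precisely, $P_{jump}$ differs by at most $e^{-2\pi D_0}$ from $P_L$
for the normal ordering and from $P_{h1}$ for the inverted one. In the
first case eq.~(\ref{eq:cramer}) gives
\[
\frac{P_L}{1-P_L}=\frac{P_{jump}}{1-P_{jump}}\cdot
\frac{(y_H-x_1)(x_3-x_2)}{(y_H-x_2)(x_3-x_1)} .
\]
The last factor lies between 1 and $(1-1/y_H)^{-1}$, and
$\sigma_H\ge D_0$ by eq.~(\ref{eq:trace}). In the second case
$P_{h1}=P_{jump}(x_1-y_H)/(x_1-x_3)$, and $a_1-\sigma_H\ge D_0$. The other
crossing follows from a sum rule. For the normal ordering,
\be
P_H=\frac{e^{-2\pi A_{hh}}-e^{-2\pi\Delta}}
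{1+(e^{2\pi\delta}-1)P_L-e^{-2\pi\Delta}} .
\label{eq:PH}
\ee
The whole solar crossing matrix thus depends on one non-elementary
number, $S$.

For such large $\Delta$ the product (\ref{eq:prod}) converges slowly, and
it is better to find $S$ from eq.~(\ref{eq:dual2}). The ratio
$\eta=\chi_3/\chi_1$ satisfies
\be
{\cal L}\eta\equiv g_{33}\,\eta-\frac{i}{\Delta}\,\eta'
=-g_{31}-\alpha\,\eta\,(g_{11}+g_{13}\eta).
\label{eq:ric}
\ee
We shall construct a solution which is single valued on $\Gamma$ and show
that
\be
S=\re\oint_\Gamma\frac{d\xi}{2\pi i}\,(g_{11}+g_{13}\eta).
\label{eq:S}
\ee

Assume the generic case, in which all $q_\beta>0$. The two zeros $\xi_\pm$
of $g_{33}=\sum_\beta q_\beta/(\xi-b_\beta)$ then satisfy
$0<\xi_-<t<\xi_+<1$. One can always choose\footnote{The function
$\Omega=\sum_\beta q_\beta\ln(\xi-b_\beta)$ has $\Omega'=g_{33}$. It is
the Schwarz-Christoffel map of the upper half plane onto the strip
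$0<\im\Omega<\pi$ with two horizontal slits, which run to the left from
$\Omega(\xi_+)$ and $\Omega(\xi_-)$. Draw a smooth, steadily rising path
from the upper edge of the lower slit, past the tip of the upper slit, to
the top of the strip, vertical at both ends. Its preimage, joined to the
complex conjugate curve, is the required loop.} $\Gamma$ so that it
encloses $\xi_-$ but not $\xi_+$ and has $\im(g_{33}\dot\xi)>0$
everywhere. The dot denotes the derivative along the loop. Put
\be
\Lambda=\max_\Gamma\frac{\|g\|\,|\dot\xi|}{\im(g_{33}\dot\xi)}\ge1,
\ee
which does not depend on the masses or the energy. Suppose that
${\cal L}\eta=Y$ with $\eta$ single valued. Multiply by $\eta^*\dot\xi$
and take the imaginary part at a maximum of $|\eta|$, where
$\re(\eta^*\dot\eta)=0$. This gives
\be
\max|\eta|\le\Lambda\,\max\big(|Y|/\|g\|\big).
\label{eq:est}
\ee
In particular ${\cal L}\eta=0$ has no non-zero single valued solution. So
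${\cal L}$ can be inverted, by a quadrature.

Now let
\be
|\alpha|\le\frac{1}{10\Lambda^2}.
\label{eq:cond}
\ee
Applying ${\cal L}^{-1}$ to the right side of eq.~(\ref{eq:ric}) defines a
map on functions with $\max|\eta|\le2\Lambda$. By eq.~(\ref{eq:est}) its
values are bounded by $\Lambda(1+6|\alpha|\Lambda^2)<2\Lambda$, and it
multiplies distances by at most $5|\alpha|\Lambda^2\le1/2$. Iteration
therefore converges geometrically to a single valued solution, at every
energy.

By the first of eqs.~(\ref{eq:dual2}), $-\delta$ times the right side of
eq.~(\ref{eq:S}) is one of $\sigma_{L,H}$. From the trace of that system,
the other exponent exceeds it by
\[
\delta\,\re\oint\frac{d\xi}{2\pi i}
\Big(\frac{g_{33}}{\alpha}+g_{11}+2g_{13}\eta\Big).
\]
By eq.~(\ref{eq:cond}) the first term dominates at each point of the
loop, so the difference has the sign of $\Delta$. The exponent found is
therefore $\sigma_L$, which proves eq.~(\ref{eq:S}).

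The same argument controls approximations. Let a trial function bounded
by $2\Lambda$ satisfy eq.~(\ref{eq:ric}) up to a residual ${\cal R}$. It
then lies within $2\Lambda\max(|{\cal R}|/\|g\|)$ of the solution. Since
$\oint\|g\||d\xi|\le\Lambda\im\oint g_{33}\,d\xi\le2\pi\Lambda$,
\be
|S-S_{trial}|\le2\Lambda^2\max\big(|{\cal R}|/\|g\|\big).
\label{eq:err}
\ee
The measured masses satisfy eq.~(\ref{eq:cond}) for moderate couplings.
For instance, if $t\le0.1$ and $q_h\le0.1$, the circle
$\xi=t/2+0.45\,e^{i\vartheta}$ has $\|g\||\dot\xi|\le1.125$ and
$\im(g_{33}\dot\xi)\ge0.9(1-2q_h)\ge0.72$. Then $\Lambda<1.57$, and
$|\alpha|\le0.04$ suffices.

Explicit formulae follow on expanding in the small quantity
$\zeta=\alpha-i/\Delta$, for couplings of any fixed size. The $\xi_\pm$
are the eigenvalues of the 1-2 block of $B$ in the mass basis. With
$K=\xi_+-\xi_-$, and phases chosen so that $B_{12}\ge0$, define
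\be
\begin{aligned}
&K\sin2\theta=2B_{12},&&K\cos2\theta=B_{11}-B_{22},\\
&w_+=cB_{13}+sB_{23},\qquad&&w_-=cB_{23}-sB_{13},
\end{aligned}
\ee
where $c=\cos\theta$ and $s=\sin\theta$. In the SM $\theta=\theta_{12}$.
Block inversion of $\xi-B$ gives $g_{13}=g_{33}f$, $g_{31}=g_{33}\bar f$
and $g_{11}=k+g_{33}f\bar f$, with
\[
\begin{gathered}
k=\frac{s^2}{\xi-\xi_-}+\frac{c^2}{\xi-\xi_+},\qquad
f=\frac{c\,w_+}{\xi-\xi_+}-\frac{s\,w_-}{\xi-\xi_-},\\
\frac{1}{g_{33}}=\xi-B_{33}-\sum_\pm\frac{|w_\pm|^2}{\xi-\xi_\pm}.
\end{gathered}
\]
A bar conjugates the coefficients but not $\xi$. Put
$F=\alpha kf+if'/\Delta$ and take the trial function
\[
\eta=-\bar f+\rho_1+\rho_2,\qquad g_{33}\rho_1=\bar F,\qquad
g_{33}\rho_2=\frac{i}{\Delta}\rho_1'-\alpha(k-g_{33}f\bar f)\rho_1 .
\]
Its residual is $O(|\zeta|^3)$, and for small $\zeta$ it is bounded by
$2\Lambda$ because $|\bar f|\le\Lambda$. Insert it in eq.~(\ref{eq:S}) and
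integrate the $\rho_1'$ term by parts. The only pole left inside $\Gamma$
is $\xi_-$, so by eq.~(\ref{eq:err})
\be
S=\re\,\mathop{\rm Res}_{\xi=\xi_-}
\Big[k+f\bar F-\frac{F\bar F}{g_{33}}+\alpha f^2\bar f\bar F\Big]
+O(|\zeta|^3).
\label{eq:res}
\ee
The remainder is uniform on compact sets of generic $B$.\footnote{As a
check, in the SM the exact $S$ is a root of
$S-s^2=\alpha\tau S(1-S)/(1+\alpha S)$, with $\tau=\tan^2\theta_{13}$.
Both this equation and eq.~(\ref{eq:res}) give
$S=s^2+\alpha\tau s^2c^2+\alpha^2\tau s^2c^2(\tau\cos2\theta-s^2)$ through
second order.} Evaluating the first two terms, we find
\be
\begin{aligned}
S={}&\sin^2\theta+\frac{\alpha}{4K^2}\Big[(|w_+|^2-|w_-|^2)\sin^22\theta
-2\re(w_+w_-^*)\sin4\theta\Big]\\
&+\frac{2{\cal J}}{\Delta K^3}+O(|\zeta|^2),\qquad\qquad
{\cal J}=\im(B_{12}B_{23}B_{31}).
\end{aligned}
\label{eq:first}
\ee

Keeping only $\sin^2\theta$ reproduces the jump probability of
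\cite{flp}. The term in ${\cal J}$ changes sign when all $CP$ phases are
reversed. It vanishes whenever two eigenvalues of $V$ coincide, so it is
absent from the solutions in \cite{petcov,flp,osland}. It multiplies
$e^{-2\pi\delta S}$ by the energy-independent factor
$\exp(-4\pi\alpha{\cal J}/K^3)$, which is of the type of Berry's geometric
amplitude factor \cite{berry}.

Since $2\pi\delta\approx7.9\times10^3$ at 10 MeV, jumps are appreciable
only for $\theta$ of order $10^{-2}$. This is comparable with $|\zeta|$,
so the second order terms of eq.~(\ref{eq:res}) must be kept. At
$\theta=0$ the functions $k$ and $f$ are regular at $\xi_-$, and
$F(\xi_-)=\zeta w_+/K^2$. These terms then equal
$|\zeta w_+w_-|^2/K^4$, and together with eq.~(\ref{eq:first}) they
complete a square:
\be
S=\Big|\,\theta-\zeta\,\frac{B_{13}B_{32}}{K^2}\Big|^2
+O\big[(\theta+|\zeta|)^3\big].
\label{eq:square}
\ee
The direct $\nu_1$-$\nu_2$ transition interferes with one through a
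virtual $\nu_3$. The non-adiabatic region is displaced, and conversion
occurs even at $\theta=0$, where the two flavor formula forbids it.
Table~1 shows that the change in $P_{jump}$ can be large although
$\alpha$ is small.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\theta$&Two flavor formula&$B_{13}B_{32}/K^2=0.1$&$B_{13}B_{32}/K^2=-0.1$\\
\hline
0&1&0.93&0.93\\
0.01&0.45&0.68&0.26\\
0.02&0.043&0.10&0.015\\
\hline
\end{tabular}
\end{center}
\begin{description}
\item{\small\sf Table 1:} {\small\sf $P_{jump}$ from $S=\sin^2\theta$ and
from the leading term of eq.~(\ref{eq:square}), for $\alpha=0.03$ and
$2\pi\delta=7.9\times10^3$. The entries illustrate the formulae and are
not fits.}
\end{description}

In the ASR model $U$ is a 2-3 rotation by $\pi/4$, $m_1=0$, and
$\epsilon_{ij}=\lambda_{i21}\lambda_{j21}/(4\sqrt2G_F\tilde m^2)$, with
$\tilde m$ the smuon mass. The $\nu_\mu$ is an eigenstate of $V$ with
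eigenvalue zero, while the $e\tau$ block has determinant
$\epsilon_{\tau\tau}>0$. For small couplings, therefore,
$t\approx\epsilon_{\tau\tau}$ is non-zero and $q_m\approx1/2$. With a
suitable choice of signs $(B_{13},B_{23})=(B_{12},B_{22})$, so that
$w_+=s\xi_+$, $w_-=c\xi_-$ and ${\cal J}=0$. Eq.~(\ref{eq:first}) becomes
\be
\begin{gathered}
S=s^2\Big[1+\frac{\alpha c^2}{K^2}
\big(s^2\xi_+^2-c^2\xi_-^2-2\xi_+\xi_-\cos2\theta\big)+O(|\zeta|^2)\Big],\\
\tan2\theta=\frac{\sqrt2\,|\epsilon_{e\tau}|}
{1+\epsilon_{ee}-\epsilon_{\tau\tau}/2}.
\end{gathered}
\ee
The remainder carries the factor $s^2$ because $g_{13}$ and the residual
are each proportional to $s$. To first order in the couplings the bracket
is $1-\alpha\epsilon_{\tau\tau}$. Setting $S\approx\theta^2$ gives exactly
the Landau-Zener exponent used in \cite{asr}. At the best fit found there
for the rates and spectrum, $|\epsilon_{e\tau}|\approx0.022$ and
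$m_2^2\approx10^{-5}$ eV$^2$. With $m_3^2=10^{-3}$ eV$^2$ and $E=10$ MeV
one has $D_0\approx8\times10^3$, and eq.~(\ref{eq:PH}) gives
$\ln P_H\approx-25$. Eq.~(\ref{eq:surv}) then reduces to the ASR survival
probability, which is thereby derived from the full three flavor problem.

These results are exact for the exponential profile, which only
approximates the sun and is poorest in the core and near the surface. If
a non-adiabatic crossing lies above the production density,
eq.~(\ref{eq:surv}) does not apply and the series (\ref{eq:ser}) must be
used at $z_0$. We have made no fit to data. With the measured mixing and
small couplings $S\approx0.3$, and solar jumps are negligible. Reaching
the region of Table~1 requires new interactions of order one, which the
global data disfavor \cite{coloma}.

Only the Hermiticity of $V$ has been used, so the solution holds for any
source of FCNC and FDNC. Eq.~(\ref{eq:prod}) also extends to any number of
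states, including sterile ones, when the eigenvalues of $V$ are distinct.
Antisymmetrized products of $p$ solutions obey an equation of the form
(\ref{eq:ev}), after a shift and rescaling of $B$, and the highest
eigenvalue of the new $B$ is simple. The proof of eq.~(\ref{eq:prod})
then gives the squared moduli of all $p\times p$ minors formed from the
$p$ highest rows of $C$. By the Cauchy-Binet formula, those containing
the column $j$ add up to the sum of $P_{\beta j}$ over these rows.
Differences between successive values of $p$ give every crossing
probability.

\end{document}
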